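\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\zn}{\mathbb{Z}^n}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title[Unimodular multipliers between Wiener amalgam spaces]
{Unimodular Fourier multipliers of arbitrary order between Wiener amalgam spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\beta>0$ and all $0<p_1,p_2,q_1,q_2\le\infty$, we determine exactly the indices $s$ for which $e^{i|D|^\beta}$ is bounded from the Wiener amalgam space $W^{p_1,q_1}_s$ to $W^{p_2,q_2}$. The result holds for all smooth homogeneous phases with non-degenerate Hessian. It extends the characterizations of Guo and Zhao, which concern $\beta\le2$ with equal exponents and $\beta=2$ with arbitrary exponents, and it solves their problem on the optimal loss for $\beta>2$. For $\beta>2$ we also find two families of endpoint estimates that are false for the Schr\"odinger propagator.
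\end{abstract}
\maketitle

\section{INTRODUCTION}

The purpose of this paper is to decide when a unimodular Fourier multiplier with homogeneous phase maps one Wiener amalgam space into another. By a \emph{phase of order} $\beta>0$ we mean a real-valued $\mu\in C^\infty(\rn\setminus\{0\})$ with $\mu(\lambda\xi)=\lambda^\beta\mu(\xi)$ for $\lambda>0$. The associated multiplier is
\[
e^{i\mu(D)}f(x)=\int_{\rn}e^{2\pi ix\cdot\xi}e^{i\mu(\xi)}\widehat f(\xi)\,d\xi .
\]
It is called bounded from $X$ to $Y$ if $\|e^{i\mu(D)}f\|_Y\le C\|f\|_X$ for all Schwartz functions $f$. This operator propagates the dispersive equation $i\partial_tu+\mu(D)u=0$ over a unit of time. The prototype $\mu(\xi)=|\xi|^\beta$ gives the half-wave, Schr\"odinger and fourth order Schr\"odinger equations for $\beta=1,2,4$.

On modulation spaces these operators are well understood. B\'enyi--Gr\"ochenig--Okoudjou--Rogers \cite{BGOR} showed that no derivative is lost when $\beta\le2$. Miyachi--Nicola--Rivetti--Tabacco--Tomita \cite{MNRTT} found the sharp loss $n(\beta-2)|1/p-1/2|$ for $\beta>2$, and different exponents in the domain and the target were treated in \cite{ZCFG}.

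The Wiener amalgam norm $W^{p,q}_s$, recalled in Section 2, sums over frequencies before it integrates in space. It is therefore sensitive to the relative positions of wave packets with different frequencies. Dispersive estimates in these spaces were obtained by Cordero--Nicola \cite{CN}, and the amalgam regularity of higher order fundamental solutions was studied in \cite{MNT}. The results closest to ours are the following, where $t_+=\max\{t,0\}$. The first one extends work of Cunanan--Sugimoto \cite{CS} and Kato--Tomita \cite{KT}.

\medskip\noindent
\textbf{Theorem A (Guo--Zhao \cite[Corollary 1.7]{GZ}).} Let $1\le p\le\infty$, $0<q\le\infty$ and $0<\beta\le2$. The operator $e^{i|D|^\beta}:W^{p,q}_s\to W^{p,q}$ is bounded exactly when $s\ge n(\beta-1)_+|1/p-1/q|$, equality being excluded if $\beta>1$ and $p\ne q$.

\medskip\noindent
\textbf{Theorem B (\cite[Theorem 1.2]{CS}, \cite[Section 5]{GZ}).} Let $1\le p,q\le\infty$, $\beta>2$, and $s_*=n|1/p-1/q|+n(\beta-2)|1/p-1/2|$. The operator $e^{i|D|^\beta}:W^{p,q}_s\to W^{p,q}$ is bounded for $s>s_*$, and for $s=s_*$ if $p=q$. If $1/p$ does not lie strictly between $1/q$ and $1/2$, then $s\ge s_*$ is necessary.

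\medskip
For two pairs of exponents we put
\[
A=n\Big(\frac1{p_2}-\frac1{q_1}\Big),\qquad B=n\Big(\frac1{q_2}-\frac1{p_1}\Big),\qquad Q=n\Big(\frac1{q_2}-\frac1{q_1}\Big).
\]

\noindent
\textbf{Theorem C (Zhao--Guo \cite[Theorem 1.2]{ZG}).} Let $0<p_i,q_i\le\infty$. The operator $e^{i\Delta}:W^{p_1,q_1}_s\to W^{p_2,q_2}$ is bounded exactly when $p_1\le p_2$ and $s\ge A_++B_+$, equality being allowed only if $A,B\le0$, or if $A,B>0$ and $p_1<p_2$.

\medskip
These theorems leave two questions.
\begin{enumerate}
\item For $\beta>2$ and $p\ne q$, is $s_*$ always optimal, and is it attained? The problem of the optimal loss is posed in \cite[Section 5]{GZ}, and it is recorded as unresolved in \cite{GZ25}.
\item What replaces Theorem C for $\beta\ne2$? Its proof uses an exact formula for the short-time Fourier transform of $e^{i\Delta}f$. It is remarked in \cite{ZG} that the exponents should be much harder to characterize for other phases.
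\end{enumerate}

We answer both questions. Set
\[
\theta=\min\{(\beta-1)_+,1\},\qquad \kappa=\kappa(p_1,p_2)=n\max\Big\{\frac12-\frac1{p_1},\ \frac1{p_2}-\frac12\Big\},
\]
and define the critical index
\begin{equation}\label{s0}
s_0=\theta(A_++B_+)+(1-\theta)Q_++(\beta-2)_+\,\kappa .
\end{equation}
Note that $\kappa<0$ when $p_1<2<p_2$, so $s_0$ can be negative.

\begin{definition}\label{adm}
Let $\mu$ be a phase of order $\beta$, let $0<p_i,q_i\le\infty$ and $s\in\mathbb R$. We call $(p_1,q_1,p_2,q_2,s)$ \emph{admissible} if both of the following hold.
\begin{itemize}
\item[(i)] $p_1\le p_2$, and either $\mu$ is a polynomial or $p_2>n/(n+\beta)$.
\item[(ii)] Either $s>s_0$, or $s=s_0$ and one of these conditions is satisfied:
\begin{itemize}
\item[(E0)] $\beta\le1$ and $q_1\le q_2$;
\item[(E1)] $\beta>1$, $A\le0$ and $B\le0$;
\item[(E2)] $\beta>1$, $A>0$, $B>0$ and $p_1<p_2$;
\item[(E3)] $\beta>2$, $B<0<A$, $p_1<p_2$ and $1/p_1+1/p_2<1$;
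\item[(E4)] $\beta>2$, $A<0<B$, $p_1<p_2<\infty$ and $1/p_1+1/p_2>1$.
\end{itemize}
\end{itemize}
\end{definition}

We begin with the sufficient condition.

\begin{theorem}[Sufficiency]\label{suff}
Let $\mu$ be a phase of order $\beta>0$. If $\beta>1$, assume that $\det\Hess\mu(\xi)\ne0$ for all $\xi\ne0$. If $(p_1,q_1,p_2,q_2,s)$ is admissible, then $e^{i\mu(D)}:W^{p_1,q_1}_s\to W^{p_2,q_2}$ is bounded.
\end{theorem}

For the converse, one non-degenerate point is enough.

\begin{theorem}[Necessity]\label{nec}
Let $\mu$ be a phase of order $\beta>0$. If $\beta>1$, assume that $\det\Hess\mu(\xi_0)\ne0$ for some $\xi_0\neq0$. If $e^{i\mu(D)}:W^{p_1,q_1}_s\to W^{p_2,q_2}$ is bounded, then $(p_1,q_1,p_2,q_2,s)$ is admissible.
\end{theorem}

The Hessian determinant of $|\xi|^\beta$ is $\beta^n(\beta-1)|\xi|^{n(\beta-2)}$, so both theorems apply to the prototype.

\begin{corollary}[The prototype]\label{proto}
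Let $\beta>0$ and $0<p_i,q_i\le\infty$. Then $e^{i|D|^\beta}:W^{p_1,q_1}_s\to W^{p_2,q_2}$ is bounded if and only if $p_1\le p_2$, condition {\rm(ii)} holds, and either $\beta$ is an even integer or $p_2>n/(n+\beta)$.
\end{corollary}

The first question is settled under the weaker hypothesis of Theorem \ref{nec}.

\begin{corollary}[High growth]\label{high}
Let $0<p,q\le\infty$, and let $\mu$ be a phase of order $\beta>2$ whose Hessian determinant does not vanish identically. Suppose that $\mu$ is a polynomial or that $p>n/(n+\beta)$. Then $e^{i\mu(D)}:W^{p,q}_s\to W^{p,q}$ is bounded if and only if
\[
s\ge n|1/p-1/q|+n(\beta-2)|1/p-1/2|,
\]
equality being excluded when $p\ne q$.
\end{corollary}

Compared with Theorems A--C, the following points are new.
\begin{enumerate}
\item The characterization covers every order and all exponents, and it decides every endpoint.
\item The index $s_*$ of Theorem B is optimal for all $p,q$, and it is never attained when $p\ne q$.
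\item The endpoint estimates (E3) and (E4) have no counterpart for $1<\beta\le2$. For example, $e^{i|D|^\beta}:W^{2,\infty}_{n/4}\to W^{4,\infty}$ is bounded for every $\beta>0$ except $\beta=2$.
\end{enumerate}

The paper is arranged as follows. Section 2 contains equivalent norms, standard kernel estimates, and a lemma for summing over scales. That lemma is a two-scale variant of the embedding of Lebesgue spaces into Bourgain--Morrey spaces, for which see B\'egout--Vargas \cite{BV} and \cite{HNSH}.

In Section 3 we prove Theorem \ref{suff}. A unit wave packet of frequency about $2^j$ travels a distance $2^{j(\beta-1)}$ and spreads over a cube of side $2^{j(\beta-2)_+}$. Between such cubes the operator acts like the discrete shear that appears in \cite{ZG}, and we use Minkowski's inequality as is done there. Inside the cubes we use dispersion. The exponents on these two levels can be varied independently, and this allows us to sum over $j$ at the critical index.

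In Section 4 we prove Theorem \ref{nec}. The idea of testing on wave packets that are moved apart by $\nabla\mu$ comes from \cite{GZ}. For $\beta>2$, packets from different dyadic annuli have different widths and overlap too little to exclude all the endpoints. We therefore fill one fixed region with packets from each of many annuli, and we perturb their spacing so that they focus at distinct points.

Section 5 deals with degenerate phases and proves Corollary \ref{high}.

\section{PRELIMINARIES}

We write $X\lesssim Y$ for $X\le CY$, and $X\sim Y$ for $X\lesssim Y\lesssim X$. Constants may depend on $n$, $\mu$, the exponents and fixed cutoff functions. The letter $\scrL$ stands for an exponent that can be taken as large as needed and may vary between lines. Balls are denoted by $\ball(x,r)$, and $\jp x=(1+|x|^2)^{1/2}$.

For a family $\{f_k\}$ of functions on $\rn$, put $\|f_k\|_{L^p(\ell^q)}=\big\|\|f_k(x)\|_{\ell^q_k}\big\|_{L^p_x}$. We write $\ell^p(\ell^q)$ when $x$ runs over $\zn$. The $r$-th powers of these quasi-norms are subadditive for $r\le\min\{1,p,q\}$. Hence
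\begin{equation}\label{tails}
\Big\|\sum_{w\in\zn}\jp w^{-\scrL}|f_k(\cdot-w)|\Big\|_{L^p(\ell^q)}\lesssim\|f_k\|_{L^p(\ell^q)},
\end{equation}
and the same holds in $\ell^p(\ell^q)$. We often use Minkowski's inequality in the form
\[
\big\|\|a(x,k)\|_{\ell^p_x}\big\|_{\ell^q_k}\le\big\|\|a(x,k)\|_{\ell^q_k}\big\|_{\ell^p_x},\qquad 0<p\le q\le\infty .
\]
We also recall that, for sequences on a lattice in $\rn$,
\begin{equation}\label{seq}
\|c_k\|_{\ell^{q_2}}\lesssim\|\jp k^sc_k\|_{\ell^{q_1}}\quad\Longleftrightarrow\quad s>Q_+,\ \text{ or }\ s=0\text{ and }q_1\le q_2 .
\end{equation}

\begin{definition}
Let $0<p,q\le\infty$ and $s\in\mathbb R$. Fix a nonzero Schwartz function $\phi$, and let $V_\phi f(x,\eta)=\int f(t)\overline{\phi(t-x)}e^{-2\pi it\cdot\eta}dt$. The Wiener amalgam space $W^{p,q}_s$ is defined by the quasi-norm
\[
\|f\|_{W^{p,q}_s}=\big\|\|\jp\eta^sV_\phi f(x,\eta)\|_{L^q_\eta}\big\|_{L^p_x}.
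\]
\end{definition}

Different windows give equivalent quasi-norms; see \cite{GS} and \cite[Section 2]{ZG}.

Let $\Lambda=\frac14\zn$. Choose a smooth $\sigma$ supported in $[-\frac16,\frac16]^n$ with $\sum_{k\in\Lambda}\sigma(\cdot-k)=1$, and put $\Box_k=\sigma(D-k)$. Choose $\chi\in C_c^\infty((-\frac15,\frac15)^n)$ equal to $1$ on $[-\frac16,\frac16]^n$. Both $\sigma$ and $\chi$ equal $1$ near the origin. Expansion in a Fourier series gives, for $f\in L^2$,
\begin{equation}\label{sampling}
\widehat{\Box_kf}(\xi)=\chi(\xi-k)\sum_{x\in\zn}\Box_kf(x)e^{-2\pi ix\cdot\xi}.
\end{equation}
The next lemma is standard (compare \cite{Tri}). A short proof is included in Appendix A.

\begin{lemma}[Equivalent norms]\label{norms}
Let $0<p,q\le\infty$ and $s\in\mathbb R$.
\begin{enumerate}
\item For $f\in L^2$ we have $\|f\|_{W^{p,q}_s}\sim\|\jp k^s\Box_kf\|_{L^p(\ell^q)}\sim\|\jp k^s\Box_kf\|_{\ell^p(\ell^q)}$.
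\item Fix $\delta>0$. Let $\Xi\subset\rn$ be finite and $\delta$-separated, and let $f_\xi$ be Schwartz functions with $\operatorname{supp}\widehat{f_\xi}\subset\ball(\xi,\delta/8)$. Then $\|\sum_{\xi\in\Xi}f_\xi\|_{W^{p,q}_s}\sim\|\jp\xi^sf_\xi\|_{L^p(\ell^q)}$, uniformly in $\Xi$.
\end{enumerate}
\end{lemma}

The displacement and the width of a wave packet of frequency $\xi$ are
\[
y(\xi)=-\nabla\mu(\xi)/2\pi,\qquad R(\xi)=|\xi|^{(\beta-2)_+}.
\]
By Euler's identity, $\Hess\mu(\xi)\xi=(\beta-1)\nabla\mu(\xi)$. So, for $\beta>1$, we have $y(\xi)\ne0$ wherever the Hessian is non-degenerate.

\begin{lemma}[Wave packets]\label{packet}
Let $\psi\in C_c^\infty(\rn)$ and $K^\psi_\xi=\scrF^{-1}(e^{i\mu}\psi(\cdot-\xi))$. There are $c,C>0$ such that the following hold for all large $|\xi|$.
\begin{enumerate}
\item $|K_\xi^\psi(x)|\lesssim|x-y(\xi)|^{-\scrL}$ if $|x-y(\xi)|\ge CR(\xi)$.
\item $|K_\xi^\psi(x)|\lesssim R(\xi)^{-n/2}$ for all $x$.
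\item If $\psi\ge0$, $\psi(0)>0$, and $\psi$ is supported sufficiently near $0$, then $|K_\xi^\psi(x)|\gtrsim R(\xi)^{-n/2}$ for $|x-y(\xi)|\le cR(\xi)$.
\end{enumerate}
In {\rm(2)} and {\rm(3)}, if $\beta>2$, we require $\xi/|\xi|$ to stay in a fixed compact set on which $\det\Hess\mu\ne0$.
\end{lemma}

\begin{proof}
Put $R=R(\xi)$, $z=(x-y(\xi))/R$ and $\varphi_\xi(\eta)=R^{-1}(\mu(\xi+\eta)-\mu(\xi)-\nabla\mu(\xi)\cdot\eta)$. Then
\[
|K_\xi^\psi(x)|=\Big|\int e^{iR(2\pi z\cdot\eta+\varphi_\xi(\eta))}\psi(\eta)\,d\eta\Big|.
\]
On any fixed ball, each derivative of $\varphi_\xi$ is bounded uniformly for large $|\xi|$. For $|z|\ge C$, integration by parts gives the bound $(R|z|)^{-\scrL}$, which is (1).

If $\beta\le2$, then $R=1$ and (2) is trivial. Moreover $|2\pi z\cdot\eta+\varphi_\xi(\eta)|\le1$ for $|z|\le1$ and small $\eta$, which gives (3).

If $\beta>2$, then $\varphi_\xi(\eta)=\frac12\Hess\mu(\xi/|\xi|)\eta\cdot\eta+O(|\xi|^{-1})$ on any fixed ball, together with all derivatives. Thus $|\nabla\varphi_\xi(\eta)-\nabla\varphi_\xi(\eta')|\sim|\eta-\eta'|$ there. If the ball is large enough, then for $|z|\le C$ it contains exactly one critical point $\eta_z$ of the phase, and $|\eta_z|\sim|z|$. Stationary phase \cite[Theorem 7.7.5]{Hor} gives, uniformly in $\xi$ and $z$,
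\[
|K_\xi^\psi(x)|=(2\pi/R)^{n/2}|\det\Hess\varphi_\xi(\eta_z)|^{-1/2}|\psi(\eta_z)|+O(R^{-n/2-1}).
\]
Together with (1), this proves (2) and (3).
\end{proof}

\begin{lemma}[Low frequencies]\label{origin}
Let $\psi\in C_c^\infty(\rn)$ equal $1$ near $0$, and let $K=\scrF^{-1}(\psi e^{i\mu})$. Then $|K(x)|\lesssim\jp x^{-n-\beta}$. If $\mu$ is a polynomial, $K$ is a Schwartz function. Otherwise $K\notin L^p$ for $p\le n/(n+\beta)$.
\end{lemma}

\begin{proof}
Write $\psi e^{i\mu}=i\mu+(\psi-i(1-\psi)\mu)+\psi(e^{i\mu}-1-i\mu)$. The second term is a smooth symbol, so its inverse Fourier transform decays rapidly on $|x|\ge1$. The derivative $\partial^\gamma$ of the third term is $O(|\xi|^{2\beta-|\gamma|})$. By a dyadic decomposition, its inverse Fourier transform is at most a constant times
\[
\sum_{j\ge0}2^{-j(n+2\beta)}\jp{2^{-j}x}^{-\scrL}\lesssim\jp x^{-n-2\beta}.
\]
Hence $K=i\scrF^{-1}\mu+O(|x|^{-n-2\beta})$ on $|x|\ge1$. Away from $0$, the distribution $\scrF^{-1}\mu$ is smooth and homogeneous of degree $-n-\beta$ \cite[Theorems 7.1.16 and 7.1.18]{Hor}. It vanishes there only if $\mu$ is a polynomial. In all other cases $|K(x)|\gtrsim|x|^{-n-\beta}$ for large $x$ in an open cone.
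\end{proof}

If $\alpha\ge1$ is a power of $2$, let $\mathcal D_\alpha$ be the partition of $\zn$ into dyadic cubes of side $\alpha$. For two such numbers $\alpha\le\gamma$ and a function $F$ on $\zn$, define
\[
[F]^{\alpha,\gamma}_{p,r,t}=\bigg(\sum_{P\in\mathcal D_\gamma}\Big(\sum_{I\in\mathcal D_\alpha,\ I\subset P}\|F\|_{\ell^p(I)}^r\Big)^{t/r}\bigg)^{1/t},
\]
with suprema for infinite exponents. When $\alpha_j=1$, part (1) below is a discrete form of the Bourgain--Morrey embedding \cite{BV,HNSH}.

\begin{lemma}[Summation over scales]\label{sum}
Let $1\le\alpha_j\le\gamma_j$ be powers of $2$. Suppose that $\alpha_j$ is nondecreasing and that $\gamma_j/\alpha_j\sim2^{j\epsilon}$ for some $\epsilon>0$. Put $N_j=(\gamma_j/\alpha_j)^n$.
\begin{enumerate}
\item If $0<r<p<t<\infty$, then $\big\|N_j^{1/p-1/r}[F]^{\alpha_j,\gamma_j}_{p,r,t}\big\|_{\ell^t_j}\lesssim\|F\|_{\ell^p}$.
\item If $0<q<t<p<r<\infty$, then $\|G_j\|_{\ell^p(\ell^q)}\lesssim\big\|N_j^{1/p-1/r}[G_j]^{\alpha_j,\gamma_j}_{p,r,t}\big\|_{\ell^t_j}$.
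\end{enumerate}
\end{lemma}

\begin{proof}
(1) Normalize $F$ so that $\nu=|F|^p$ is a probability measure on $\zn$. Put $a=r/p<1$, $b=t/p>1$, and $w(I)=N_j\nu(I)$ for $I\in\mathcal D_{\alpha_j}$. The $t$-th power of the $j$-th term equals
\[
\Sigma_j=\sum_{P\in\mathcal D_{\gamma_j}}\Big(\frac1{N_j}\sum_{I\subset P}w(I)^a\Big)^{b/a}.
\]
Split the inner average according to whether $w(I)\le1$ or $w(I)>1$. To the first part apply Jensen's inequality. The second part is at most $\nu(P)\le1$, so its exponent $b/a$ may be dropped. Writing $w_j(x)=w(I)$ for $x\in I\in\mathcal D_{\alpha_j}$, we get
\[
\Sigma_j\lesssim\frac1{N_j}\sum_{I\in\mathcal D_{\alpha_j}}\min\{w(I)^b,w(I)^a\}=\int\min\{w_j^{b-1},w_j^{a-1}\}\,d\nu .
\]
The cubes containing a given point $x$ increase with $j$. Therefore $w_{j'}(x)\gtrsim2^{(j'-j)\epsilon n}w_j(x)$ for $j'\ge j$. The sum of the integrands over $j$ is thus dominated by two convergent geometric series, uniformly in $x$. So $\sum_j\Sigma_j\lesssim1$.

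(2) Replacing $G_j$ by $|G_j|^q$ and dividing all exponents by $q$, we may assume $q=1$. The conjugate exponents satisfy $r'<p'<t'<\infty$, and H\"older's inequality gives
\[
\sum_j\sum_x|G_j(x)F(x)|\le\sum_jN_j^{1/p-1/r}[G_j]^{\alpha_j,\gamma_j}_{p,r,t}\cdot N_j^{1/p'-1/r'}[F]^{\alpha_j,\gamma_j}_{p',r',t'}.
\]
Apply H\"older's inequality in $j$, use (1), and take the supremum over $\|F\|_{\ell^{p'}}\le1$.
\end{proof}

Finally, for $\beta>1$ we fix the scales
\[
R_j=2^{\lfloor j(\beta-2)_+\rfloor},\qquad L_j=2^{\lfloor j(\beta-1)\rfloor},\qquad d_j=L_j/R_j\sim2^{j\theta},\qquad h_j=2^{j(1-\theta)}.
\]
They satisfy
\begin{equation}\label{scales}
R_j/h_j\sim2^{j(\beta-2)},\qquad 2^{js_0}\sim d_j^{A_++B_+}h_j^{Q_+}R_j^{\kappa}.
\end{equation}

\section{Boundedness results}

In this section we prove Theorem \ref{suff}, and its hypotheses are in force throughout. We first pass to a discrete inequality, then estimate one dyadic annulus, and finally sum the annuli at $s=s_0$.

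\subsection{Discretization and low growth of $\mu$}
For $k\in\Lambda$, let $K_k=\scrF^{-1}(e^{i\mu}\chi(\cdot-k))$ and
\[
T_ka(x)=\sum_{x'\in\zn}K_k(x-x')a(x'),\qquad x\in\zn .
\]
By \eqref{sampling}, $\Box_ke^{i\mu(D)}f=T_k(\Box_kf)$ on $\zn$. In view of Lemma \ref{norms} and Fatou's lemma, it is enough to prove
\begin{equation}\label{goal}
\|\jp k^{-s}T_ka_k\|_{\ell^{p_2}(\ell^{q_2})}\lesssim\|a_k\|_{\ell^{p_1}(\ell^{q_1})}
\end{equation}
for finitely supported families $\{a_k(x)\}$.

For $k\ne0$ the kernel $K_k$ is a Schwartz function. By Lemma \ref{origin} and condition (i), $K_0\in\ell^{\min\{1,p_2\}}(\zn)$. So every $T_k$ is bounded on $\ell^{p_2}$, and hence from $\ell^{p_1}$ to $\ell^{p_2}$. We may therefore discard finitely many $k$ and assume $|k|\ge2^{j_0}$, with $j_0$ large.

If $\beta\le1$, then $y(k)$ is bounded, and Lemma \ref{packet} gives $|K_k(x)|\lesssim\jp x^{-\scrL}$. Now \eqref{goal} follows from \eqref{tails}, \eqref{seq} and $p_1\le p_2$.

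From now on $\beta>1$. If $\beta>2$, we replace $q_1$ by $\max\{p_1,q_1\}$ and $q_2$ by $\min\{p_2,q_2\}$. This strengthens \eqref{goal}, leaves $s_0$ unchanged, and preserves each of (E1)--(E4). So we may assume
\begin{equation}\label{wlog}
p_1\le q_1\quad\text{and}\quad q_2\le p_2\qquad\text{if }\beta>2 .
\end{equation}

\subsection{Estimates on one dyadic annulus}
Let $\Lambda_j=\{k\in\Lambda:2^j\le|k|<2^{j+1}\}$ for $j\ge j_0$. For $k\in\Lambda_j$, define $m_k\in\zn$ by $y(k)\in R_j(m_k+[0,1)^n)$. We claim that
\begin{equation}\label{count}
|y(k)|\sim L_j,\qquad|m_k|\sim d_j,\qquad\#\{k\in\Lambda_j:m_k=m\}\lesssim h_j^n\quad(m\in\zn).
\end{equation}
The first two relations hold because $y$ is homogeneous of degree $\beta-1$ and does not vanish. For the third, cover $\{1\le|\xi|\le2\}$ by finitely many balls on each of which $y$ is bi-Lipschitz. If $2^{-j}k$ and $2^{-j}k'$ lie in the same ball and $m_k=m_{k'}$, then $2^{j(\beta-2)}|k-k'|\lesssim R_j$, that is, $|k-k'|\lesssim h_j$.

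With $j$ fixed, write $I_l=R_j(l+[0,1)^n)\cap\zn$ for $l\in\zn$.

\begin{lemma}[One frequency]\label{scalar}
Let $0<u_1\le u_2\le\infty$ and $k\in\Lambda_j$. Then
\begin{gather}
\|T_ka\|_{\ell^{u_2}}\lesssim R_j^{\kappa(u_1,u_2)}\|a\|_{\ell^{u_1}},\label{global}\\
\|T_ka\|_{\ell^{u_2}(I_l)}\lesssim R_j^{\kappa(u_1,u_2)}\sum_{z\in\zn}\jp z^{-\scrL}\|a\|_{\ell^{u_1}(I_{l-m_k-z})}.\label{local}
\end{gather}
\end{lemma}

\begin{proof}
Lemma \ref{packet} gives
\begin{equation}\label{kernel}
|K_k(x)|\lesssim R_j^{-n/2}\jp{(x-y(k))/R_j}^{-\scrL}.
\end{equation}
Thus $\|K_k\|_{\ell^u}\lesssim R_j^{n(1/u-1/2)}$ for every $u$. If $u_1\le1$, subadditivity of $\|\cdot\|_{\ell^{u_2}}^{u_1}$ yields $\|T_ka\|_{\ell^{u_2}}\le\|K_k\|_{\ell^{u_2}}\|a\|_{\ell^{u_1}}$, which is \eqref{global}. The case $u_1=u_2=\infty$ follows from the bound on $\|K_k\|_{\ell^1}$. The case $u_1=u_2=2$ holds because the symbol of $T_k$ is the periodization of $e^{i\mu}\chi(\cdot-k)$.

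As a function of $(1/u_1,1/u_2)$, $\kappa$ is affine on the triangle with vertices $(1,0)$, $(\frac12,\frac12)$, $(1,1)$, and on the triangle with vertices $(1,0)$, $(\frac12,\frac12)$, $(0,0)$. So the Riesz--Thorin theorem gives the remaining cases of \eqref{global}.

For \eqref{local}, apply \eqref{global} to the part of $a$ carried by the cubes with $|z|\le C'$, where $C'$ is a large constant. If $|z|>C'$, $x\in I_l$ and $x'\in I_{l-m_k-z}$, then $|K_k(x-x')|\lesssim(R_j|z|)^{-\scrL}$ by Lemma \ref{packet}(1). This absorbs the powers of $R_j$ that come from the sizes of the two cubes.
\end{proof}

Put
\[
F_j=\|a_k\|_{\ell^{q_1}(k\in\Lambda_j)},\qquad F=\|F_j\|_{\ell^{q_1}_j},\qquad G_j=\|T_ka_k\|_{\ell^{q_2}(k\in\Lambda_j)}.
\]
These are functions on $\zn$, and \eqref{goal} becomes
\begin{equation}\label{goal2}
\|2^{-js}G_j\|_{\ell^{p_2}(\ell^{q_2})}\lesssim\|F\|_{\ell^{p_1}}.
\end{equation}

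\begin{lemma}[One annulus]\label{annulus}
Let $0<u_1\le u_2\le\infty$, $0<r_1\le r_2\le\infty$ and $0<t\le\infty$. If $\beta>2$, assume also $u_1\le q_1$ and $q_2\le u_2$. Then
\[
[G_j]^{R_j,L_j}_{u_2,r_2,t}\lesssim R_j^{\kappa(u_1,u_2)}\,h_j^{Q_+}\,d_j^{\,n(1/r_2-1/q_1)_++n(1/q_2-1/r_1)_+}\,[F_j]^{R_j,L_j}_{u_1,r_1,t}.
\]
\end{lemma}

\begin{proof}
For $l,m\in\zn$ set
\[
b(l,m)=\big\|\|a_k\|_{\ell^{u_1}(I_l)}\big\|_{\ell^{q_1}(k\in\Lambda_j:\,m_k=m)},\qquad g(l)=\|b(l',l-l')\|_{\ell^{q_2}_{l'}}.
\]
By \eqref{count}, $b(l,m)=0$ unless $|m|\lesssim d_j$. We have
\[
\|b(l,\cdot)\|_{\ell^{q_1}}\le\|F_j\|_{\ell^{u_1}(I_l)},\qquad
\|G_j\|_{\ell^{u_2}(I_l)}\le\big\|\|T_ka_k\|_{\ell^{u_2}(I_l)}\big\|_{\ell^{q_2}(k\in\Lambda_j)}.
\]
For $\beta>2$ these are instances of Minkowski's inequality. For $\beta\le2$ they are identities, since $I_l$ is a single point. Now \eqref{local}, and H\"older's inequality on each set $\{k\in\Lambda_j:m_k=m\}$, give
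\begin{equation}\label{Gg}
\|G_j\|_{\ell^{u_2}(I_l)}\lesssim R_j^{\kappa(u_1,u_2)}h_j^{Q_+}\sum_z\jp z^{-\scrL}g(l-z).
\end{equation}

Let $S\in\mathcal D_{d_j}$, and let $S^*$ be a sufficiently large fixed dilate of $S$. Put $e_1=n(1/q_2-1/r_1)_+$ and $e_2=n(1/r_2-1/q_1)_+$. We use H\"older's inequality in $l'$, then Minkowski's inequality, then H\"older's inequality in $m$:
\begin{align*}
\|g\|_{\ell^{r_2}(S)}
&\lesssim d_j^{e_1}\big\|\|b(l',l-l')\|_{\ell^{r_1}(l'\in S^*)}\big\|_{\ell^{r_2}_l}\\
&\le d_j^{e_1}\big\|\|b(l',\cdot)\|_{\ell^{r_2}}\big\|_{\ell^{r_1}(l'\in S^*)}
\lesssim d_j^{e_1+e_2}\big\|\|F_j\|_{\ell^{u_1}(I_{l'})}\big\|_{\ell^{r_1}(l'\in S^*)}.
\end{align*}
Take the $\ell^t$ norm over $S$. The cubes of $\mathcal D_{L_j}$ are exactly the sets $\bigcup_{l\in S}I_l$, so
\[
\big\|\|g\|_{\ell^{r_2}(S)}\big\|_{\ell^t_S}\lesssim d_j^{e_1+e_2}[F_j]^{R_j,L_j}_{u_1,r_1,t}.
\]
A translation of $g$ changes the left side by at most a constant factor, because a translated cube meets at most $2^n$ cubes of $\mathcal D_{d_j}$. We may therefore sum over $z$ in \eqref{Gg}, and the lemma follows.
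\end{proof}

Take $u_i=r_i=p_i$ and $t=p_1$, which is allowed by \eqref{wlog}. By \eqref{scales} we get $\|G_j\|_{\ell^{p_2}}\lesssim2^{js_0}\|F\|_{\ell^{p_1}}$. Summing a geometric series proves \eqref{goal2} for $s>s_0$.

\subsection{The critical index}
It remains to consider $s=s_0$.

\begin{proof}[End of the proof of Theorem \ref{suff}]
\textbf{Case (E1), $1<\beta\le2$.} Here $q_1\le p_2$, $p_1\le q_2$, $R_j=1$ and $s_0=(1-\theta)Q_+$. By \eqref{kernel} and \eqref{tails}, we may replace $T_ka_k(x)$ by $a_k(x-m_k)$ in \eqref{goal}. By \eqref{count}, all $k$ with a given value of $m_k$ have comparable size, and their number is $O(|k|^{n(1-\theta)})$. Put $b(x,m)=\|a_k(x)\|_{\ell^{q_1}(k:\,m_k=m)}$. H\"older's inequality gives
\[
\|\jp k^{-s_0}a_k(x-m_k)\|_{\ell^{q_2}_k}\lesssim\|b(x',x-x')\|_{\ell^{q_2}_{x'}}\le\|b(x',x-x')\|_{\ell^{p_1}_{x'}}.
\]
By Minkowski's inequality, the $\ell^{p_2}_x$ norm of the right side is at most $\big\|\|b(x',\cdot)\|_{\ell^{p_2}}\big\|_{\ell^{p_1}_{x'}}$. Since $q_1\le p_2$, this is at most $\|F\|_{\ell^{p_1}}$.

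\smallskip
\textbf{Case (E1), $\beta>2$.} Now $s_0=(\beta-2)\kappa$. Since $q_1\le p_2$ and $p_1\le q_2$, it suffices to show
\begin{equation}\label{flip}
\|\jp k^{-(\beta-2)\kappa(p_1,p_2)}T_ka_k\|_{\ell^{p_2}(\ell^{p_1})}\lesssim\|a_k\|_{\ell^{p_1}(\ell^{p_2})},\qquad p_1\le p_2 .
\end{equation}
For $p_1=p_2$ this is \eqref{global}.

Let $p_1\le1$. The $p_1$-th power of the left side is subadditive. By translation invariance we may thus assume $a_k=c_k\one_{\{0\}}$. For $k\in\Lambda_j$ put $\omega_k(x)=\jp{(x-y(k))/R_j}^{-(n+1)/p_1}$. By \eqref{count} with $h_j=1$, the sum $\sum_{k\in\Lambda_j}\omega_k(x)^{p_1}$ is $O(1)$. Except for the boundedly many $j$ with $L_j\sim|x|$, we have $|x-y(k)|\gtrsim L_j$ on $\Lambda_j$, and the sum is $O(2^{-j})$. Hence $\sum_k\omega_k(x)^{p_1}\lesssim1$. Since $\kappa=n(1/p_2-1/2)$, estimate \eqref{kernel} gives
\[
\|\jp k^{-(\beta-2)\kappa}c_kK_k(x)\|_{\ell^{p_1}_k}
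\lesssim\|c_kR(k)^{-n/p_2}\omega_k(x)^2\|_{\ell^{p_1}_k}
\lesssim\sup_k|c_k|R(k)^{-n/p_2}\omega_k(x).
\]
As $\|\omega_k\|_{\ell^{p_2}}\lesssim R(k)^{n/p_2}$, the $\ell^{p_2}_x$ norm of the right side is $O(\|c_k\|_{\ell^{p_2}})$. This proves \eqref{flip} for $p_1\le1$.

If $1<p_1<p_2$, the point $(1/p_1,1/p_2)$ lies on a segment from $(1,0)$ to some $(1/p,1/p)$ with $1\le p\le\infty$, and $\kappa$ is affine on this segment. So \eqref{flip} follows by complex interpolation of weighted mixed-norm spaces \cite[Chapter 5]{BL}. Infinite exponents cause no difficulty, since all indices may be restricted to finite sets.

\smallskip
\textbf{Case (E2).} Choose $r_1,t,r_2$ with $q_2<r_1<p_1<t<p_2<r_2<q_1$. Lemma \ref{annulus} with $u_i=p_i$, together with \eqref{scales} and $F_j\le F$, gives
\[
d_j^{n(1/p_2-1/r_2)}[2^{-js_0}G_j]^{R_j,L_j}_{p_2,r_2,t}\lesssim d_j^{n(1/p_1-1/r_1)}[F]^{R_j,L_j}_{p_1,r_1,t}.
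\]
Take $\ell^t_j$ norms. Lemma \ref{sum}(2) on the left and Lemma \ref{sum}(1) on the right yield \eqref{goal2}.

\smallskip
\textbf{Case (E3).} By \eqref{wlog}, $p_1<q_2\le p_2<q_1$. Put $t=q_2$, and choose $r<p_1$ with $1/r+1/p_2<1$. Then $\kappa(r,p_2)=\kappa+n(1/p_1-1/r)$. Lemma \ref{annulus} with $(u_1,r_1)=(r,t)$ and $u_2=r_2=p_2$ gives
\[
2^{-js_0}\|G_j\|_{\ell^{p_2}}\lesssim R_j^{n(1/p_1-1/r)}[F]^{R_j,L_j}_{r,t,t}=R_j^{n(1/p_1-1/r)}[F]^{1,R_j}_{p_1,r,t}.
\]
Because $\beta>2$, Lemma \ref{sum}(1) applies with $(\alpha_j,\gamma_j)=(1,R_j)$. So the $\ell^t_j$ norm of the right side is $O(\|F\|_{\ell^{p_1}})$. Since $t=q_2\le p_2$, Minkowski's inequality gives \eqref{goal2}.

\smallskip
\textbf{Case (E4).} By \eqref{wlog}, $q_2<p_1\le q_1<p_2<\infty$. Put $t=q_1$, and choose $p_2<r<\infty$ with $1/p_1+1/r>1$. Then $\kappa(p_1,r)=\kappa-n(1/p_2-1/r)$. Lemma \ref{annulus} with $u_1=r_1=p_1$ and $(u_2,r_2)=(r,t)$ gives
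\[
R_j^{n(1/p_2-1/r)}[2^{-js_0}G_j]^{1,R_j}_{p_2,r,t}\lesssim[F_j]^{R_j,L_j}_{p_1,p_1,t}\le\|F_j\|_{\ell^{p_1}}.
\]
Take $\ell^t_j$ norms. Lemma \ref{sum}(2) on the left and Minkowski's inequality on the right give \eqref{goal2}.
\end{proof}

\section{Sharpness of the potential loss}

In this section we prove Theorem \ref{nec}. We construct special wave packets, use them to turn boundedness into an inequality between indicator functions, and then choose the positions of the packets. In the three lemmas below, $\beta>1$ and $\det\Hess\mu(\xi_0)\ne0$, where $|\xi_0|=1$.

We fix an initial width $\rho_j$ and a final width $\rho_j'$ in one of two \emph{modes}, the same for all $j$:
\begin{align*}
\text{spreading mode:}&\quad(\rho_j,\rho_j')=(1,R_j),\quad\text{allowed if }1/p_1+1/p_2\ge1;\\
\text{focusing mode:}&\quad(\rho_j,\rho_j')=(R_j,1),\quad\text{allowed if }1/p_1+1/p_2\le1 .
\end{align*}
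If $\beta\le2$, then $\rho_j=\rho_j'=1$ in both modes. In an allowed mode,
\begin{equation}\label{mode}
\rho_j^{\,n(1/2-1/p_1)}(\rho_j')^{n(1/p_2-1/2)}=R_j^\kappa .
\end{equation}

\begin{lemma}[Special functions]\label{special}
There are $\delta,c,C>0$ such that for all large $j$ one can find a cube $\mathcal M_j\subset\zn$ of side comparable to $d_j$, on which $|m|\sim d_j$, and finite sets $\Xi_{j,m}\subset\{|\xi|\sim2^j\}$, $m\in\mathcal M_j$, with the following properties.
\begin{enumerate}
\item The sets $\Xi_{j,m}$ are pairwise disjoint, and their union over $j$ and $m$ is $\delta$-separated.
\item The number $H_j=\#\Xi_{j,m}$ does not depend on $m$, and $H_j^{1/q_2-1/q_1}\sim h_j^{Q_+}$.
\item For each $\xi\in\Xi_{j,m}$ there is a Schwartz function $g_\xi$, with $\widehat{g_\xi}$ supported in $\ball(\xi,\delta/8)$, such that
\begin{align*}
|g_\xi(x)|&\lesssim\rho_j^{-n/2}\sum_{w\in\zn}\jp w^{-\scrL}\one_{\ball(0,C\rho_j)}(x-w),\\
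|e^{i\mu(D)}g_\xi(x)|&\gtrsim(\rho_j')^{-n/2}\one_{\ball(R_jm,\,c\rho_j')}(x).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a closed ball $\mathcal O$ centered at $\xi_0$, of radius less than $1/4$, on which $\det\Hess\mu\ne0$, $|y|\sim1$, and $y$ is bi-Lipschitz. Let $\mathcal O'$ be the concentric ball of half the radius. By homogeneity and \eqref{scales},
\begin{equation}\label{bilip}
|y(\xi)-y(\xi')|\sim(R_j/h_j)|\xi-\xi'|,\qquad\xi,\xi'\in2^j\mathcal O .
\end{equation}
By the inverse function theorem, $y(2^j\mathcal O')$ contains a ball of radius comparable to $L_j$. It therefore contains $R_j\mathcal M_j$ for a cube $\mathcal M_j$ as in the statement. Define $\xi_{j,m}\in2^j\mathcal O'$ by $y(\xi_{j,m})=R_jm$. By \eqref{bilip}, for fixed $j$ these points are at mutual distance $\gtrsim h_j$. Set
\[
\Xi_{j,m}=\{\xi_{j,m}\}\ \text{ if }Q\le0,\qquad
\Xi_{j,m}=\xi_{j,m}+\{\nu\in\zn:|\nu|\le\epsilon h_j\}\ \text{ if }Q>0 .
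\]
For large $j$ these sets lie in $2^j\mathcal O$. Properties (1) and (2) hold for all small $\epsilon>0$, with $\delta$ independent of $\epsilon$.

Fix $\psi$ as in Lemma \ref{packet}(3), supported in $\ball(0,\delta/8)$, and let $c_0$ be the constant $c$ provided there for directions in $\mathcal O$. By \eqref{bilip} we can fix $\epsilon$ so that $|y(\xi)-R_jm|\le c_0R(\xi)/2$ on $\Xi_{j,m}$. Put $\psi_\xi=\scrF^{-1}(\psi(\cdot-\xi))$. Then $|\psi_\xi|=|\scrF^{-1}\psi|$, which decays rapidly and is positive at $0$.

In the spreading mode take $g_\xi=\psi_\xi$. In the focusing mode take $g_\xi=(e^{-i\mu(D)}\psi_\xi)(\cdot-R_jm)$. Property (3) follows from Lemma \ref{packet}(3) in the first case, and from Lemma \ref{packet}(1) and (2), applied to $-\mu$, in the second.
\end{proof}

For $m\in\mathcal M_j$, let $X_{j,m}\subset\rn$ be a finite $R_j$-separated set, possibly empty. These sets will be the initial positions of the packets. Define
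\[
U_j=\rho_j^{-n/p_1}\big\|\one_{X_{j,m}+\ball(0,C\rho_j)}\big\|_{\ell^{q_1}_m},\qquad
V_j=(\rho_j')^{-n/p_2}\big\|\one_{X_{j,m}+\ball(R_jm,c\rho_j')}\big\|_{\ell^{q_2}_m}.
\]

\begin{lemma}[Reduction to indicator functions]\label{geom}
Suppose that $e^{i\mu(D)}:W^{p_1,q_1}_s\to W^{p_2,q_2}$ is bounded and that the mode is allowed. Let $j$ run over a finite set of large integers, and let $\lambda_j\ge0$. Then, with a constant independent of all these choices and of the sets $X_{j,m}$,
\[
\|\lambda_jV_j\|_{L^{p_2}(\ell^{q_2})}\lesssim\big\|2^{j(s-s_0)}d_j^{A_++B_+}\lambda_jU_j\big\|_{L^{p_1}(\ell^{q_1})}.
\]
\end{lemma}

\begin{proof}
Let $\varepsilon_{j,m,z}$ be independent random signs. Put $t_j=\lambda_jH_j^{-1/q_2}(\rho_j')^{n/2-n/p_2}$ and
\[
f=\sum_\xi f_\xi,\qquad f_\xi=t_j\sum_{z\in X_{j,m}}\varepsilon_{j,m,z}\,g_\xi(\cdot-z)\quad(\xi\in\Xi_{j,m}).
\]
The balls $\ball(z,C\rho_j)$, $z\in X_{j,m}$, have bounded overlap. So Lemma \ref{norms}(2), Lemma \ref{special} and \eqref{tails} give, for every choice of signs,
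\[
\|f\|_{W^{p_1,q_1}_s}\lesssim\big\|2^{js}t_jH_j^{1/q_1}\rho_j^{n/p_1-n/2}U_j\big\|_{L^{p_1}(\ell^{q_1})}.
\]
By \eqref{mode} and \eqref{scales}, the coefficient of $U_j$ is comparable to
\[
2^{js}h_j^{-Q_+}R_j^{-\kappa}\lambda_j\sim2^{j(s-s_0)}d_j^{A_++B_+}\lambda_j .
\]

Let $r=\min\{1,p_2,q_2\}$. For any numbers $b_z$ we have $\mathbb E|\sum_z\varepsilon_zb_z|^r\ge\frac12\max_z|b_z|^r$, as one sees by reversing the sign of the largest term. The space $L^{p_2/r}(\ell^{q_2/r})$ is normed. Lemma \ref{norms}(2) and Lemma \ref{special} therefore give
\[
\mathbb E\|e^{i\mu(D)}f\|_{W^{p_2,q_2}}^r
\gtrsim\big\|\mathbb E|e^{i\mu(D)}f_\xi|^r\big\|_{L^{p_2/r}(\ell^{q_2/r})}
\gtrsim\|\lambda_jV_j\|_{L^{p_2}(\ell^{q_2})}^r .
\]
The lemma follows by comparing the two bounds.
\end{proof}

For an integer $M\ge1$ and $\tau\in\{0,1\}$, let
\[
Z=(R_j+\tau)\{0,1,\dots,M-1\}^n .
\]
The \emph{outgoing} configuration is $X_{j,m}=Z$ for all $m\in\mathcal M_j$. The \emph{incoming} configuration is $X_{j,m}=Z-R_jm$ for all $m\in\mathcal M_j$.

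\begin{lemma}[Configurations]\label{config}
Put $P=n(1/p_2-1/p_1)$. The ratio $\Gamma_j=\|V_j\|_{L^{p_2}}/\|U_j\|_{L^{p_1}}$ is comparable to the following quantities:
\[
\begin{array}{l|c|c}
 &\text{outgoing}&\text{incoming}\\ \hline
\tau=0,\ M\le d_j& d_j^AM^B& d_j^BM^A\\[2pt]
\tau=0,\ M\ge d_j& d_j^QM^P& d_j^QM^P\\[2pt]
\tau=1,\ M\le R_j& d_j^AM^P\ \ (\text{if }\rho_j'=1)& d_j^BM^P\ \ (\text{if }\rho_j=1)
\end{array}
\]
\end{lemma}

\begin{proof}
Consider the outgoing configuration. The function $U_j$ is a multiple of the indicator function of $Z+\ball(0,C\rho_j)$, and $\|U_j\|_{L^{p_1}}\sim d_j^{n/q_1}M^{n/p_1}$. The balls that occur in $V_j$ are centered at the points
\[
R_j(l+m)+\tau l,\qquad l\in\{0,\dots,M-1\}^n,\quad m\in\mathcal M_j .
\]

Let $\tau=0$. The distinct centers are $R_j$-separated, and their number is comparable to $\max\{M,d_j\}^n$. Each arises from $O(\min\{M,d_j\}^n)$ values of $m$. Counting the pairs $(l,m)$ shows that this multiplicity is attained, up to a constant, by a fixed proportion of the centers. Hence
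\[
\|V_j\|_{L^{p_2}}\sim\max\{M,d_j\}^{n/p_2}\min\{M,d_j\}^{n/q_2}.
\]

Let $\tau=1$ and $M\le R_j$. Reduction modulo $R_j$ recovers $l$ from the center, so different pairs $(l,m)$ give different points of $\zn$. If $\rho_j'=1$, it follows that $\|V_j\|_{L^{p_2}}\sim(Md_j)^{n/p_2}$.

This gives the first column. In the incoming configuration $\|V_j\|_{L^{p_2}}\sim d_j^{n/q_2}M^{n/p_2}$. The same count applies to $U_j$, with centers $R_j(l-m)+\tau l$ and exponents $p_1,q_1$. This gives the second column.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
\textbf{Condition (i).} Let $g\ne0$ be a Schwartz function whose spectrum is a small ball away from $0$. Test the operator on a sum of $N$ translates of $g$, and let their mutual distances tend to infinity. Lemma \ref{norms}(2) gives $N^{1/p_2}\lesssim N^{1/p_1}$, so $p_1\le p_2$. Next take $\widehat f=\chi$. By Lemma \ref{norms}(1), $\scrF^{-1}(\sigma e^{i\mu})=\Box_0e^{i\mu(D)}f$ belongs to $L^{p_2}$. Lemma \ref{origin} now gives the rest of (i).

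\smallskip
\textbf{Condition (ii) for $\beta\le1$.} Let $\psi\ge0$ be a nonzero smooth function supported very near $0$. Since $\nabla\mu$ is bounded on $|\xi|\ge1$, we have $|2\pi x\cdot\eta+\mu(k+\eta)-\mu(k)|\le1$ for $|x|\le1$, $\eta\in\operatorname{supp}\psi$ and large $k\in\zn$. Thus $|K_k^\psi|\gtrsim1$ on $\ball(0,1)$. Testing on $\widehat f=\sum_kc_k\psi(\cdot-k)$ gives $\|c_k\|_{\ell^{q_2}}\lesssim\|\jp k^sc_k\|_{\ell^{q_1}}$. By \eqref{seq}, this is (ii).

\smallskip
\textbf{The inequality $s\ge s_0$ for $\beta>1$.} Lemma \ref{geom} with a single $j$ gives
\[
\Gamma_j\lesssim2^{j(s-s_0)}d_j^{A_++B_+}.
\]
If one set $X_{j,m}$ is a point and the others are empty, then $\Gamma_j\sim1$. By Lemma \ref{config} with $M=1$ or $M=d_j$, we can also make $\Gamma_j$ comparable to $d_j^A$, to $d_j^B$, or to $d_j^{A+B}$. One of these four quantities is $d_j^{A_++B_+}$. Letting $j\to\infty$, we obtain $s\ge s_0$.

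\smallskip
\textbf{The endpoint for $\beta>1$.} Suppose that $s=s_0$ and that none of (E1)--(E4) holds. We derive a contradiction. Fix a large integer $j_1$. For large $J$, let $\mathcal J$ be the set of multiples of $j_1$ in $[(1-\frac1{2\beta})J,\,J]$, and let $N=\#\mathcal J$. Then $N\to\infty$ as $J\to\infty$. If $\beta>2$, then $R_J/R_j\lesssim2^{J(\beta-2)/(2\beta)}$ and $j\ge3J/4$ on $\mathcal J$. Hence, uniformly for $j\in\mathcal J$,
\begin{equation}\label{small}
R_J/R_j=o(\min\{d_j,R_j\})\qquad(J\to\infty,\ \beta>2).
\end{equation}

For each $j\in\mathcal J$ we will choose a configuration with $\Gamma_j\sim d_j^{A_++B_+}$. Put $u_j=U_j/\|U_j\|_{L^{p_1}}$ and $v_j=V_j/\|V_j\|_{L^{p_2}}$. Lemma \ref{geom} with $\lambda_j=1/\|V_j\|_{L^{p_2}}$ then gives
\begin{equation}\label{stack}
\|v_j\|_{L^{p_2}(\ell^{q_2})}\lesssim\|u_j\|_{L^{p_1}(\ell^{q_1})}.
\end{equation}
We evaluate the two sides with the help of two facts.

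(a) Suppose that $\Omega_j\subset\Omega$ and $|\Omega_j|\sim|\Omega|$ for $j\in\mathcal J$. Then $\sum_j\one_{\Omega_j}$ is at most $N$, and its mean on $\Omega$ is comparable to $N$. So it is comparable to $N$ on a fixed proportion of $\Omega$, and
\[
\big\||\Omega_j|^{-1/p}\one_{\Omega_j}\big\|_{L^p(\ell^q)}\sim N^{1/q}.
\]
For outgoing configurations this applies to $\{u_j\}$ in two situations: when $\rho_j=M=1$, and when $\rho_j=R_j$ and $MR_j$ is independent of $j$. In the second, $\Omega$ is a ball of radius comparable to $MR_j$. For incoming configurations it applies to $\{v_j\}$ in the same situations, with $\rho_j'$ in place of $\rho_j$.

(b) Suppose that $M=o(d_j)$. For outgoing configurations, $v_j$ is supported in $\{|x|\sim L_j\}$. These supports are disjoint if $j_1$ is large, so $\|v_j\|_{L^{p_2}(\ell^{q_2})}=N^{1/p_2}$. For incoming configurations we have in the same way $\|u_j\|_{L^{p_1}(\ell^{q_1})}=N^{1/p_1}$.

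Since (E1) and (E2) fail, there are three cases.

\smallskip
\emph{Case 1: $A>0\ge B$.} We use outgoing configurations. If $\beta\le2$ or $1/p_1+1/p_2\ge1$, there is an allowed mode with $\rho_j=1$, and we take $M=1$, $\tau=0$.

Otherwise the failure of (E3) means that $B=0$ or $p_1=p_2$. We then use the focusing mode with $M=R_J/R_j$. We take $\tau=0$ if $B=0$. If $B\ne0$, then $P=0$ and we take $\tau=1$.

In each situation $\Gamma_j\sim d_j^A$, by Lemma \ref{config} and \eqref{small}. By (a) and (b), inequality \eqref{stack} reads $N^{1/p_2}\lesssim N^{1/q_1}$. This contradicts $A>0$.

\smallskip
\emph{Case 2: $B>0\ge A$.} We use incoming configurations. If $\beta\le2$ or $1/p_1+1/p_2\le1$, there is an allowed mode with $\rho_j'=1$, and we take $M=1$, $\tau=0$. If $p_2=\infty$, we take $M=1$, $\tau=0$ in any allowed mode. Then $v_j=\one_{\ball(0,c\rho_j')}$, so the left side of \eqref{stack} equals $N^{1/q_2}$ without appeal to (a).

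Otherwise the failure of (E4) means that $A=0$ or $p_1=p_2$. We then use the spreading mode with $M=R_J/R_j$. We take $\tau=0$ if $A=0$, and $\tau=1$ if $A\ne0$.

In each situation $\Gamma_j\sim d_j^B$, and \eqref{stack} reads $N^{1/q_2}\lesssim N^{1/p_1}$. This contradicts $B>0$.

\smallskip
\emph{Case 3: $A,B>0$ and $p_1=p_2=p$.} Here $q_2<p<q_1$, $P=0$ and $Q=A+B$. Take $\tau=0$ and $M=L_J/R_j\ge d_j$. Then $\Gamma_j\sim d_j^{A+B}$ for both configurations.

If $p\ge2$, use the focusing mode and outgoing configurations. By \eqref{stack} and (a),
\[
N^{1/p}=\|v_j\|_{L^p(\ell^p)}\le\|v_j\|_{L^p(\ell^{q_2})}\lesssim N^{1/q_1}.
\]
If $p<2$, use the spreading mode and incoming configurations. Then
\[
N^{1/q_2}\lesssim\|u_j\|_{L^p(\ell^{q_1})}\le\|u_j\|_{L^p(\ell^p)}=N^{1/p}.
\]
Both inequalities are false for large $N$. This proves (ii).
\end{proof}

\section{Complements: degenerate phases}

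When $p_1=p_2$ and $\beta>2$, the upper bound needs no assumption on the Hessian. We use the reduction to equal exponents from \cite{CS} and \cite[Section 5]{GZ}.

\begin{proof}[Proof of Corollary \ref{high}]
Here $A=-B=n(1/p-1/q)$ and $\kappa=n|1/p-1/2|$. Among (E0)--(E4), only (E1) can hold, and it holds exactly when $p=q$. So the necessity is contained in Theorem \ref{nec}.

For the sufficiency, note that neither the reduction to \eqref{goal} for large $k$ nor Lemma \ref{packet}(1) uses the Hessian. By Parseval's identity $\|K_k\|_{\ell^2}\lesssim1$. Use H\"older's inequality on $\ball(y(k),CR(k))$ and Lemma \ref{packet}(1) outside this ball. We obtain $\|K_k\|_{\ell^u}\lesssim R(k)^{n(1/u-1/2)}$ for $u\le1$. As in Lemma \ref{scalar}, it follows that $T_k$ has norm $O(R(k)^\kappa)$ on $\ell^p$. Hence, for every $t\in\mathbb R$,
\[
\|\jp k^{t-(\beta-2)\kappa}T_ka_k\|_{\ell^p(\ell^p)}\lesssim\|\jp k^ta_k\|_{\ell^p(\ell^p)}.
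\]
This is \eqref{goal} if $p=q$. If $p\ne q$, we pass from $\ell^q_k$ to $\ell^p_k$ and back by \eqref{seq}. One step is free. The other costs $\jp k^{n|1/p-1/q|+\epsilon}$, with $\epsilon>0$ arbitrary.
\end{proof}

\begin{remark}
For $p_1<p_2$, one non-degenerate point is not enough in Theorem \ref{suff}. Take $n=2$, $\mu(\xi)=\xi_1^4+\xi_2^4$, $(p_1,p_2)=(1,\infty)$ and $q_1=q_2$, so that $s_0=-2$. Consider a tensor product wave packet with frequency $(\lambda,0)$. By the one-dimensional case of Lemma \ref{packet}, its image has supremum comparable to $\lambda^{-1}$. Boundedness therefore requires $s\ge-1$. We do not determine the critical index for such phases.
\end{remark}

\appendix
\section{}

\begin{proof}[Proof of Lemma \ref{norms}]
Let $r=\min\{1,p,q\}$, fix $a>n/r$, and consider Peetre's maximal function $g^*(x)=\sup_z\jp{x-z}^{-a}|g(z)|$. Suppose that $g$ is bounded and has spectrum in a ball of fixed radius. Then $g$ is reproduced by convolution with a modulation of a fixed Schwartz function, so
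\[
g^*(x)\lesssim\int\jp{x-z}^{-a}|g(z)|\,dz\le g^*(x)^{1-r}\int\jp{x-z}^{-ar}|g(z)|^r\,dz .
\]
Thus $(g^*)^r\lesssim\jp\cdot^{-ar}*|g|^r$. For any family of such functions, the triangle inequality in $L^{p/r}(\ell^{q/r})$ gives
\begin{equation}\label{peetre}
\|g_k^*\|_{L^p(\ell^q)}\lesssim\|g_k\|_{L^p(\ell^q)}.
\end{equation}
The same holds for a continuous index, with $L^q$ in place of $\ell^q$.

We use windows with $\Phi=\overline{\widehat\phi}\in C_c^\infty$. Then $|V_\phi f(x,\eta)|=|\Phi(D-\eta)f(x)|$, and $|\Phi(D-\eta)g|\lesssim g^*$ uniformly in $\eta$.

(1) Take $\Phi=1$ on $[-1,1]^n$. For $\eta\in k+[0,\frac14)^n$ we have $\Box_kf=\Box_k\Phi(D-\eta)f$, and
\[
|\Box_kf|\lesssim(\Phi(D-\eta)f)^*,\qquad|\Phi(D-\eta)f|\lesssim\sum_{|k'-k|\le C}(\Box_{k'}f)^* .
\]
With \eqref{peetre}, this gives the first equivalence. For $x\in\zn$ and $z\in x+[0,1)^n$ we have $|\Box_kf(x)|\lesssim(\Box_kf)^*(z)$, and by \eqref{sampling},
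\[
|\Box_kf(z)|\lesssim\sum_{w\in\zn}\jp w^{-\scrL}|\Box_kf(x-w)| .
\]
The second equivalence follows from \eqref{peetre} and \eqref{tails}.

(2) Take $\Phi$ supported in $\ball(0,3\delta/8)$ and equal to $1$ on $\ball(0,\delta/4)$. Let $f=\sum_\xi f_\xi$. Then $\Phi(D-\eta)f$ vanishes unless $\eta$ lies in one of the disjoint balls $\ball(\xi,\delta/2)$. For $\eta$ in such a ball it is $O(f_\xi^*)$, and for $\eta\in\ball(\xi,\delta/8)$ it equals $f_\xi$. Integrating in $\eta$ and using \eqref{peetre} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} P. B\'egout and A. Vargas, Mass concentration phenomena for the $L^2$-critical nonlinear Schr\"odinger equation, \emph{Trans. Amer. Math. Soc.} 359 (2007), 5257--5282.

\bibitem{BGOR} \'A. B\'enyi, K. Gr\"ochenig, K. A. Okoudjou and L. G. Rogers, Unimodular Fourier multipliers for modulation spaces, \emph{J. Funct. Anal.} 246 (2007), 366--384.

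\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.

\bibitem{CN} E. Cordero and F. Nicola, Strichartz estimates in Wiener amalgam spaces for the Schr\"odinger equation, \emph{Math. Nachr.} 281 (2008), 25--41.

\bibitem{CS} J. Cunanan and M. Sugimoto, Unimodular Fourier multipliers on Wiener amalgam spaces, \emph{J. Math. Anal. Appl.} 419 (2014), 738--747.

\bibitem{GS} Y. V. Galperin and S. Samarah, Time-frequency analysis on modulation spaces $M^{p,q}_m$, $0<p,q\le\infty$, \emph{Appl. Comput. Harmon. Anal.} 16 (2004), 1--18.

\bibitem{GZ} W. Guo and G. Zhao, Sharp estimates of unimodular Fourier multipliers on Wiener amalgam spaces, \emph{J. Funct. Anal.} 278 (2020). Numbering as in arXiv:1807.00540.

\bibitem{GZ25} W. Guo and G. Zhao, Sharp estimates of the Schr\"odinger type propagators on modulation spaces, arXiv:2507.05039.

\bibitem{HNSH} N. Hatano, T. Nogayama, Y. Sawano and D. I. Hakim, Bourgain--Morrey spaces and their applications to boundedness of operators, \emph{J. Funct. Anal.} 284 (2023).

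\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{KT} T. Kato and N. Tomita, A remark on the Schr\"odinger operator on Wiener amalgam spaces, arXiv:1711.06395.

\bibitem{MNT} S. Mazzucchi, F. Nicola and S. I. Trapasso, Phase space analysis of higher-order dispersive equations with point interactions, \emph{Comm. Partial Differential Equations} 51 (2026), 564--584.

\bibitem{MNRTT} A. Miyachi, F. Nicola, S. Rivetti, A. Tabacco and N. Tomita, Estimates for unimodular Fourier multipliers on modulation spaces, \emph{Proc. Amer. Math. Soc.} 137 (2009), 3869--3883.

\bibitem{Tri} H. Triebel, Modulation spaces on the Euclidean $n$-space, \emph{Z. Anal. Anwendungen} 2 (1983), 443--457.

\bibitem{ZCFG} G. Zhao, J. Chen, D. Fan and W. Guo, Sharp estimates of unimodular multipliers on frequency decomposition spaces, \emph{Nonlinear Anal.} 142 (2016), 26--47.

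\bibitem{ZG} G. Zhao and W. Guo, Schr\"odinger propagator on Wiener amalgam spaces in the full range, \emph{Nagoya Math. J.} 256 (2024), 953--969. Numbering as in arXiv:2311.14382.

\end{thebibliography}
\end{document}
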